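\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ts}{\mathfrak{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\vol}{vol}

\title{On the Sensitivity Exponent of Integer Projective Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the total sensitivity of fitting $k$ flats of dimension $j$ to $n$ points with polynomially bounded integer coordinates. The best previous upper bound is $(\log n)^{O(jk)}$. For fixed $j\ge1$ and $k\ge2$, we show that the worst-case total sensitivity lies between
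\[
(\log n)^{k-\lceil (k-1)/j\rceil-o(1)}\qquad\text{and}\qquad(\log n)^{k-\max\{1,(k-1)/j\}+o(1)},
\]
in every ambient dimension and for every positive power of the Euclidean distance. The two exponents always differ by less than one. They coincide when $j$ divides $k-1$, and also when $j\ge k-1$, where the exponent is $k-1$. The same exponents bound the size of positively weighted coresets. An example shows that the true exponent is not always an integer.
\end{abstract}

\section{Introduction}

In the $(j,k)$-projective clustering problem, a \emph{shape} is a union of $k$ affine subspaces of dimension $j$ (\emph{$j$-flats}) in $\R^d$, where $d>j$. Fix $z>0$, and let $\dist(p,F)$ be the $z$-th power of the Euclidean distance from $p$ to $F$. Given a set $P$ of $n$ points, one looks for a shape minimizing $\dist(P,F)=\sum_{p\in P}\dist(p,F)$. In the \emph{integer} version, the coordinates of the points are integers of magnitude at most $\Delta$, usually with $\Delta=n^{O(1)}$.

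An $\epsilon$-coreset is a weighted subset of $P$ that preserves the cost of every shape up to a factor $1\pm\epsilon$. Langberg and Schulman~\cite{LS} proposed to build coresets by sampling each point according to its \emph{sensitivity}, the largest share of the cost of a shape for which it can be responsible. By the work of Feldman and Langberg~\cite{FL} and Braverman et al.~\cite{BFLSZ}, the resulting size is nearly linear in the \emph{total sensitivity} $\ts_P$, the sum of these shares.

Varadarajan and Xiao~\cite{VX} bounded the total sensitivity of projective clustering in high dimension by projecting the input onto an optimal shape. They obtained bounds independent of $n$ for $j=0$ and for $k=1$, and a tight bound of order $\log n$ for $j=1$. Coreset sizes in the first two cases are now understood quite precisely; see~\cite{HHLX,LMW}.

Much less is known for $j,k\ge2$. Har-Peled~\cite{HP} showed that covering arbitrary real points by two slabs admits no small coreset, and Edwards and Varadarajan~\cite{EV} showed that this obstacle disappears on an integer grid. Building on this, Varadarajan and Xiao proved $\ts_P=O((\log n)^{f(d,j,k)})$ in~\cite{VXsoda} and $\ts_P=O((\log n)^{f(j,k)})$ in~\cite{VX}, for unspecified functions $f$. The best bound we know is that of Tukan, Wu, Zhou, Braverman and Feldman~\cite{TWZBF}. They give $L_\infty$ coresets of size $(8j^3\log(d\Delta))^{O(jk)}$, which yields a sensitivity bound of this form with an additional factor $\log n$. We know of no earlier lower bound on a polynomial grid that grows faster than $\log n$.

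\subsection{Our Results}

For $j\ge1$ and $k\ge2$, put
\[
\gamma^+=k-\max\Big\{1,\frac{k-1}{j}\Big\},\qquad \gamma^-=k-\Big\lceil\frac{k-1}{j}\Big\rceil .
\]
We prove that $\ts_P=O((\log n\Delta)^{\gamma^++\delta})$ for every $\delta>0$, with no dependence on $d$ (Theorem~\ref{thm:upper}). We also construct instances in $\Z^{j+1}$, with $\Delta\le n^3$, for which $\ts_P=\Omega((\log n/\log\log n)^{\gamma^-})$ (Theorem~\ref{thm:lower}).

Thus the exponent of $\log n$ is at most $k-1$ however large $j$ is. It equals $k-1$ for $j\ge k-1$, and it equals $k-(k-1)/j$ when $j$ divides $k-1$. For instance, it is $(k+1)/2$ for an odd number $k\ge3$ of planes. Both bounds carry over to coresets (Theorems~\ref{thm:lower} and~\ref{thm:coreset}).

In the remaining cases we determine the exponent only up to an additive error smaller than one. It is natural to guess that $\gamma^-$ is always the answer, but this is false: for $(j,k)=(3,5)$ we have $\gamma^-=3$, while the exponent lies between $7/2$ and $11/3$ (Theorem~\ref{thm:fractional}).

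The upper bound is proved in three steps.
\begin{enumerate}
\item We reduce to bounding the size of an \emph{isolated system}, a set of vectors in $\R^{j+1}$ each of which is cut off from all the others by $k$ slabs. The reduction loses only a constant factor, unlike the passage through $L_\infty$ coresets in~\cite{VXsoda,TWZBF}.
\item To each nondegenerate subset of the system we attach $k+1$ intervals of length $O(\log n\Delta)$. Separation by slabs forces these intervals to be ordered, and their positions are governed by only $j+1$ parameters.
\item These two constraints force many vectors into a small box of intervals. This drives an induction on the amount of degeneracy.
\end{enumerate}
The last step uses compactness, so our constants are not explicit. Our results are existential, whereas those of~\cite{TWZBF} are algorithmic. For $j=1$, the bound of~\cite{VX} is sharper than ours, as it has no $\delta$.

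\medskip\noindent\textbf{Organization of this paper:}
Section~\ref{sec:prelim} contains definitions and the results we quote. Section~\ref{sec:reduction} gives the reduction to isolated systems, and Section~\ref{sec:systems} bounds their size. Section~\ref{sec:integer} derives the upper bound, the lower bounds, and the coreset.

\section{Preliminaries}\label{sec:prelim}

Throughout, $j\ge1$, $k\ge2$ and $z>0$ are fixed, $r=j+1$, and logarithms are to base $2$. Implied constants, and constants called $C$, depend only on $j,k,z$ and, where it occurs, $\delta$. The length of an interval $I$ is $|I|$.

\begin{definition}[Sensitivity and $\epsilon$-coresets]
The sensitivity of $p$ in a multiset $P$ is $\sigma_P(p)=\sup_F \dist(p,F)/\dist(P,F)$, where $F$ ranges over all shapes and $0/0=0$. The total sensitivity is $\ts_P=\sum_{p\in P}\sigma_P(p)$. An $\epsilon$-coreset is a subset $S\subseteq P$ with positive weights $w$ such that $|\sum_{p\in S}w(p)\dist(p,F)-\dist(P,F)|\le\epsilon\dist(P,F)$ for all $F$.
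\end{definition}

We number the coordinates of $\R^r$ from $0$ to $j$. Coordinate $0$ is a homogenizing coordinate, and also records the weight of a point.

\begin{definition}[Isolated system]
A \emph{$\tau$-isolated system} is a finite nonempty set $X$ together with vectors $u_p,v_p^1,\dots,v_p^k\in\R^r$ for each $p\in X$, such that $u_{p,0}>0$ and the numbers $M_i(p,q)=\ip{v_p^i}{u_q}$ satisfy
\[
M_i(p,p)=1\quad\text{for all }i,\qquad \min_{1\le i\le k}|M_i(p,q)|<\tau\quad\text{for all }q\ne p .
\]
The \emph{ranges} of a nonempty subset $Z\subseteq X$ are
\[
R_0(Z)=1+\log\max_{p,q\in Z}\frac{u_{q,0}}{u_{p,0}},\qquad
R_i(Z)=1+\log\max_{p,q\in Z}|M_i(p,q)|\quad(1\le i\le k).
\]
We write $Z'\to_i Z$ if $|M_i(p,q)|\le\tau$ for all $p\in Z$ and $q\in Z'$.
\end{definition}

Ranges are at least $1$, and do not increase on passing to a subset. Besides John's ellipsoid theorem, we use the following two results.

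\begin{theorem}[Cuttings~\cite{CF,Mat}]\label{thm:cutting}
For every multiset of $N$ hyperplanes in $\R^r$ and every $t\ge1$, the space $\R^r$ can be covered by $O(t^r)$ closed full-dimensional convex regions, the interior of each of which meets at most $N/t$ of the hyperplanes.
\end{theorem}

\begin{theorem}[Sensitivity sampling~\cite{FL,BFLSZ}]\label{thm:sampling}
Suppose that, for every choice of positive weights $w$, the sets $\{p\in P: w(p)\dist(p,F)\le t\}$, over all shapes $F$ and $t\ge0$, form a set system of VC-dimension at most $D$. Then for $\epsilon\in(0,1)$, $P$ has an $\epsilon$-coreset of size $O(\epsilon^{-2}D\,\ts_P\log(2+\ts_P))$. For $(j,k)$-projective clustering in $\R^d$ one can take $D=O(d)$.
\end{theorem}

\section{Bounding the Total Sensitivity via Isolated Systems}\label{sec:reduction}

Orthogonal projection onto an optimal flat destroys integrality. We therefore project along coordinate directions, chosen by volume sampling. The expectation computed in the next proof is due to Derezi\'nski and Warmuth~\cite{DW}.

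\begin{lemma}[Projection onto $j$ coordinates]\label{lem:projection}
Let $J$ be a $j$-flat in $\R^d$, and let finitely many points with nonnegative weights be given. There are a set $G$ of $j$ coordinates and an affine map $\pi:\R^G\to J$ such that the points $p$ with $\|p-\pi(p_G)\|_2\le\sqrt{2r}\,\min_{x\in J}\|p-x\|_2$ carry at least half of the weight.
\end{lemma}

\begin{proof}
Let the columns of the $d\times j$ matrix $U$ be an orthonormal basis for the direction of $J$. Choose a set $G$ of $j$ rows with probability $\det(U_G)^2$; these probabilities sum to $1$ by the Cauchy--Binet formula. Let $\pi$ be the inverse of the coordinate projection $J\to\R^G$.

If $y$ is $p$ minus its orthogonal projection on $J$, then $\|p-\pi(p_G)\|_2^2=\|y\|_2^2+\|U_G^{-1}y_G\|_2^2$. By Cramer's rule, each entry of $U_G^{-1}y_G$ equals $\det(U'_G)/\det(U_G)$, where $U'$ is $U$ with one column replaced by $y$. Its expected square is at most $\sum_G\det(U'_G)^2=\det(U'^{T}U')=\|y\|_2^2$. Hence $\mathbb{E}\|p-\pi(p_G)\|_2^2\le r\|y\|_2^2$. By Markov's inequality each point satisfies the required bound with probability at least $1/2$, and the lemma follows by averaging.
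\end{proof}

\begin{theorem}[From total sensitivity to an isolated system]\label{thm:reduction}
Let $\tau$ be the reciprocal of a fixed positive integer. For every set $P\subset\Z^d$ of $n\ge2$ points with coordinates of magnitude at most $\Delta$, there is a $\tau$-isolated system $X$ with $\ts_P=O(|X|)$ and $R_i(X)=O(\log n\Delta)$ for $0\le i\le k$.
\end{theorem}

\begin{proof}
We first follow the projection argument of~\cite{VX}. Let $F^*$ be an optimal shape, and assign each point to its nearest flat in $F^*$. The points assigned to some flat $J$ have sensitivities summing to at least $\ts_P/k$. Apply Lemma~\ref{lem:projection} to them, with the sensitivities as weights. We obtain $Q\subseteq P$ with $\sum_{p\in Q}\sigma_P(p)\ge\ts_P/(2k)$, and points $p'=\pi(p_G)$ with $\dist(p,p')\le C\dist(p,F^*)$ for $p\in Q$.

Let $s_p$ be the sensitivity of $p'$ in the multiset $Q'=\{q':q\in Q\}$. The function $\dist$ obeys the triangle inequality up to a constant factor, and $F^*$ is optimal. So every shape $F$ has $\dist(Q',F)\le C\dist(P,F)$, and therefore
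\[
\dist(p,F)\le C\dist(p,F^*)+Cs_p\dist(P,F)\qquad(p\in Q).
\]
Thus $\sigma_P(p)\le C\dist(p,F^*)/\dist(P,F^*)+Cs_p$. With $Q_1=\{p\in Q:s_p\ge1/n\}$, summation gives $\ts_P\le C(1+\sum_{p\in Q_1}s_p)$.

Next we pass to linear functions. Put $x_q=(1,q_G)\in\Z^r$. For $p\in Q_1$, choose a shape $F=J_1\cup\dots\cup J_k$ with $\dist(p',F)/\dist(Q',F)\ge s_p/2$. Let $\phi_i$ be the signed distance to the hyperplane that contains $J_i$ and is orthogonal to the shortest segment from $p'$ to $J_i$. Then $|\phi_i|^z\le\dist(\cdot,J_i)$, with equality at $p'$. Since $\pi$ is affine, there is $f_p^i\in\R^r$ with $\ip{f_p^i}{x_q}=\phi_i(q')/\phi_i(p')$ for all $q\in Q$. We get
\[
\ip{f_p^i}{x_p}=1,\qquad \sum_{q\in Q_1}\min_i|\ip{f_p^i}{x_q}|^z\le\frac{\dist(Q',F)}{\dist(p',F)}\le\frac2{s_p}.
\]
Set $m_p=\lceil s_p^{-1/z}\rceil$, $u_p=m_px_p$ and $v_p^i=f_p^i/m_p$. As $(m_q/m_p)^z\le2^zs_p/s_q$, we have
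\[
\sum_{q\in Q_1}s_q\min_i|M_i(p,q)|^z\le2^{z+1}.
\]

Say that $q\ne p$ \emph{obstructs} $p$ if $\min_i|M_i(p,q)|>\tau/2$. The values $s_q$ of the points obstructing $p$ sum to at most $c=2^{z+1}(2/\tau)^z$. Sample each $q\in Q_1$ independently with probability $s_q/(2c)$, and keep the sampled points that no sampled point obstructs. Each $p$ is kept with probability at least $s_p/(4c)$. So some outcome $X$ has $|X|\ge\sum_{p\in Q_1}s_p/(4c)$. (If $Q_1$ is empty, any one-element system proves the theorem.)

Finally we bound the ranges. The $u_p$ are integer vectors with entries of magnitude at most $2n^{1/z}\Delta$. For each $p$ and $i$, consider the constraint $\ip{v}{u_p}=1$ together with those constraints $|\ip{v}{u_q}|\le\tau/2$, $q\in X$, that $v=v_p^i$ satisfies. They define a nonempty polyhedron in $\R^r$. By Cramer's rule, a minimal face of it contains a vector with entries of magnitude $(n\Delta)^{O(1)}$. Replace $v_p^i$ by this vector. The system is $\tau$-isolated and all its ranges are $O(\log n\Delta)$.
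\end{proof}

\section{The Size of an Isolated System}\label{sec:systems}

Let $\alpha=1-1/\min\{j,k\}$, and let $\beta=1/j$ if $j<k$ and $\beta=0$ otherwise. Then $k\alpha+\beta=\gamma^+$. Fix $\delta>0$, and put
\[
\omega_0=\beta+\delta,\qquad\omega_1=\dots=\omega_k=\alpha+\delta,\qquad\omega(T)=\sum_{i\in T}\omega_i .
\]
Also put $H=r(r+1)/2$ and $\eta_h=2^{-r-4}3^{-h}$. In this section $\tau=\eta_H$, and $X$ is a $\tau$-isolated system.

\begin{theorem}[Size of an isolated system]\label{thm:systems}
We have $|X|=O\big(\prod_{i=0}^kR_i(X)^{\omega_i}\big)$.
\end{theorem}

\subsection{Heights and Intervals}

Let $L_g$ be the span of the unit vectors $e_0,\dots,e_g$, with $L_{-1}=\{0\}$. Call $g$ a \emph{pivot} of a subspace $V\subseteq\R^r$ if $V$ meets $e_g+L_{g-1}$. There are $\dim V$ pivots. The \emph{height} $\hgt(V)\le H$ is the sum of $g+1$ over the pivots $g$. A proper subspace of $V$ has smaller height than $V$.

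\begin{definition}[Height of a set, full subsets]
For nonempty $Z\subseteq X$ and $1\le i\le k$, let $\hgt_i(Z)$ be the least integer $h\ge0$ for which there are a subspace $V$ with $\hgt(V)\le h$ and vectors $v_p\in V$ with
\[
|\ip{v_p}{u_q}-M_i(p,q)|\le\eta_h\qquad\text{for all }p,q\in Z.
\]
A nonempty subset $Z\subseteq Y$ is \emph{full} in $Y$ if $\hgt_i(Z)=\hgt_i(Y)$ for all $i$.
\end{definition}

We have $1\le\hgt_i(Z)\le H$, and heights do not increase on passing to a subset. In particular, a subset of $Y$ that contains a full subset is full.

The next lemma measures full subsets by log-volumes. Volume potentials have been used in a related way for a single linear function, for example by Dunagan and Vempala~\cite{DV} and by Woodruff and Yasuda~\cite{WY}.

\begin{lemma}[Intervals of a full subset]\label{lem:intervals}
There is a constant $C_0=C_0(j)$ such that the following holds for every nonempty $Y\subseteq X$. There are sets $S_0=\{0\}$ and $S_1,\dots,S_k\subseteq\{0,\dots,j\}$, and for each full $Z\subseteq Y$ there are compact intervals $I_0(Z),\dots,I_k(Z)$ and a vector $b(Z)\in\R^r$, such that for all full $Z,Z'$:
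\begin{enumerate}
\item if $Z\subseteq Z'$, then $I_i(Z)\subseteq I_i(Z')$;
\item if $i\ge1$ and $Z'\to_iZ$, then $\max I_i(Z')\le\min I_i(Z)$;
\item $R_i(Z)\le|I_i(Z)|\le C_0R_i(Z)$;
\item the number $\sum_{g\in S_i}b_g(Z)$ is within distance $C_0|I_i(Z)|$ of $I_i(Z)$.
\end{enumerate}
Moreover, $I_0(Z)=[\min_{q\in Z}\log u_{q,0},\ 1+\max_{q\in Z}\log u_{q,0}]$.
\end{lemma}

\begin{proof}
Write $\|\ell\|_Z=\max_{q\in Z}|\ip{\ell}{u_q}|$, and define
\[
b_g(Z)=\log\min\{\|\ell\|_Z:\ell\in e_g+L_{g-1}\}.
\]
We will see that this is finite whenever $g$ lies in some $S_i$. The other entries play no role, and we reset them to $0$. Since $b_0(Z)=\max_{q\in Z}\log u_{q,0}$, all claims hold for $i=0$.

Fix $i\ge1$. Let $V$ and $(v_p)_{p\in Y}$ witness $h=\hgt_i(Y)$. Let $S_i$ be the set of pivots of $V$, and put $\eta=2\eta_h$. Since $\eta+\eta_h=\eta_{h-1}$, every full $Z$ has the following property.
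\begin{quote}
$(*)$ No subspace of height less than $\hgt(V)$ contains vectors $v'_p$ with $\|v'_p-v_p\|_Z\le\eta$ for all $p\in Z$.
\end{quote}
Consider two symmetric convex subsets of $V$:
\[
B(Z)=\{\ell\in V:\|\ell\|_Z\le1\},\qquad D(Z)=\mathrm{conv}\{\pm v_p/\eta:p\in Z\}.
\]
We claim that $B(Z)\subseteq D(Z)$. Otherwise there are $\ell\in B(Z)$ and a linear form $y$ on $V$ with $y(\ell)>1$ and $|y(v_p)|\le\eta$ for all $p\in Z$. The vectors $v'_p=v_p-y(v_p)\ell/y(\ell)$ lie in the kernel of $y$, and contradict $(*)$. In particular, $\|\cdot\|_Z$ is a norm on $V$.

Measure volume in $V$ through the projection onto the pivot coordinates, which is an isomorphism, and define
\[
I_i(Z)=[-\log\vol D(Z),\ -\log\vol B(Z)].
\]
Enlarging $Z$ enlarges $D(Z)$ and shrinks $B(Z)$, which proves (1). If $Z'\to_iZ$, then $\|v_p\|_{Z'}\le\tau+\eta_h\le\eta$ for all $p\in Z$. Hence $D(Z)\subseteq B(Z')$, which proves (2).

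For (3), write $R=R_i(Z)$ and $m=\max_{p\in Z}\|v_p\|_Z/\eta$. Then $2^{R-2}\le m\eta\le2^R$, so $m\ge2^{R+r+1}$. From $D(Z)\subseteq mB(Z)$ we get $|I_i(Z)|\le r\log m=O(R)$. Conversely, pick $v\in D(Z)$ with $\|v\|_Z=m$. The sets $\frac12B(Z)+\frac{s}{m}v$, for integers $s$ with $|s|\le m/2$, lie in $D(Z)$ and have disjoint interiors. There are at least $m/2$ of them, so $\vol D(Z)/\vol B(Z)\ge m2^{-r-1}\ge2^R$.

For (4), John's theorem gives a Euclidean norm $|\cdot|$ on $V$ with $\|\ell\|_Z\le|\ell|\le\sqrt r\|\ell\|_Z$. The Gram--Schmidt process gives a basis $\ell_g\in e_g+L_{g-1}$, $g\in S_i$, of $V$ that is orthogonal for this norm. The basis is unitriangular in the pivot coordinates, so
\[
\max I_i(Z)=\sum_{g\in S_i}\log|\ell_g|+O(1).
\]
It remains to prove that $\log|\ell_g|=b_g(Z)+O(R)$ for $g\in S_i$. Clearly $b_g(Z)\le\log|\ell_g|$. Let $\ell'\in e_g+L_{g-1}$ attain the minimum defining $b_g(Z)$. Let $V'$ be spanned by $\ell_g-\ell'$ and the basis vectors other than $\ell_g$. Since $\ell_g-\ell'\in L_{g-1}$, passing from $V$ to $V'$ either deletes the pivot $g$ or replaces it by a smaller one. So $\hgt(V')<\hgt(V)$.

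Let $c_p$ be the coefficient of $\ell_g$ in $v_p$. By orthogonality, $|c_p|\le\sqrt r\,2^R/|\ell_g|$ for $p\in Z$. The vectors $v_p-c_p\ell'$ lie in $V'$, so $(*)$ forces $\sqrt r\,2^R\|\ell'\|_Z/|\ell_g|>\eta$. Thus $b_g(Z)$ is finite, and $\log|\ell_g|\le b_g(Z)+R+O(1)$.
\end{proof}

\subsection{Finding a Dense Box}

We need a weak form of the regularity lemma for semi-algebraic relations (compare~\cite{FGLNP}). It follows directly from cuttings.

\begin{lemma}[Partition into separated cells]\label{lem:partition}
For every $\theta\in(0,1)$ there is $K_0(\theta)$ such that every $Y\subseteq X$ has a partition into at most $K_0(\theta)$ cells with the following property. For all but $\theta|Y|^2+|Y|$ pairs $(p,q)\in Y^2$, the cells $Z\ni p$ and $Z'\ni q$ satisfy $Z'\to_iZ$ for some $i$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:cutting}, with $t=2k/\theta$, to the hyperplanes bounding the slabs $\{x:|\ip{v_p^i}{x}|\le\tau\}$, $p\in Y$. For each $q$, choose a region $\Gamma(q)$ containing $u_q$. Classify the elements $p$ by $\Gamma(p)$ and by the set of pairs $(i,\Gamma)$ such that the $i$-th slab of $p$ contains the region $\Gamma$. The classes are the cells.

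Fix $q$. For all but $\theta|Y|$ elements $p$, no hyperplane of $p$ meets the interior of $\Gamma(q)$. If also $p\ne q$, then $u_q$ lies in the interior of some slab of $p$, say the $i$-th, and so this slab contains $\Gamma(q)$. The same is then true for every element of the cell of $p$, which gives $Z'\to_iZ$.
\end{proof}

The next lemma is the source of the exponents $\alpha$ and $\beta$.

\begin{lemma}[Dense box]\label{lem:box}
There is $\theta\in(0,1)$, depending only on $j,k,\delta$, with the following property. Let $W_0,\dots,W_k$ be compact intervals of lengths $w_i\ge1$. Let $S_0=\{0\}$ and $S_1,\dots,S_k\subseteq\{0,\dots,j\}$. Let $(I_0,\dots,I_k)$ be a random tuple of compact intervals, taking finitely many values, such that:
\begin{enumerate}
\item[(a)] each $I_i$ meets $W_i$ and has length at least $1$, and $|I_0|\le1+\theta w_0$;
\item[(b)] for each value of the tuple there is $b\in\R^r$ such that, for all $i$, $\sum_{g\in S_i}b_g$ is within distance $C_0|I_i|$ of $I_i$;
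\item[(c)] for an independent copy $(I'_0,\dots,I'_k)$, with probability at least $1-\theta$ some $i\ge1$ has $\max I'_i\le\min I_i$.
\end{enumerate}
Then there are a nonempty set $T\subseteq\{0,\dots,k\}$, a number $\lambda>0$, and intervals $U_i$ of lengths $\lambda w_i$ for $i\in T$, such that
\[
\Pr[\,I_i\subseteq U_i\text{ for all }i\in T\,]>2\lambda^{\omega(T)}.
\]
\end{lemma}

\begin{proof}
Suppose that there is a sequence of counterexamples with $\theta\to0$. We pass to subsequences freely. We may assume that the sets $S_i$ are fixed and that $w_0$ converges in $[1,\infty]$. Rescale the $i$-th axis so that $W_i$ becomes $[0,1]$. Through its endpoints, each rescaled interval is a point of the compact space $[-\infty,1]\times[0,\infty]$. So we may assume that the distributions of the rescaled tuples converge weakly to a probability measure $\mu$.

Containment in open intervals is an open condition. Hence, for every nonempty $T$ and all open intervals $U_i$ of a common length $\lambda$,
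\begin{equation}\label{eq:mass}
\mu\{I_i\subseteq U_i\text{ for all }i\in T\}\le2\lambda^{\omega(T)} .
\end{equation}
The order condition in (c) is closed. Hence it holds for every ordered pair of tuples in the support of $\mu$.

\emph{An antichain.} Choose $S\subseteq\{0,\dots,k\}$ and rationals $\xi_i$, $i\notin S$, so that the following set $\Omega$ has positive measure. It consists of the tuples in the support of $\mu$ for which $I_i$ is a single point when $i\in S$, and has $\xi_i$ in its interior when $i\notin S$. This is possible because countably many such sets cover the support.

The coordinates in $S$ map $\Omega$ to a set $\Sigma\subseteq[0,1]^S$. Put $S^+=S\setminus\{0\}$, and let $\chi=1$ if $0\in S$ and $\chi=0$ otherwise. No index outside $S$ can order two tuples of $\Omega$. Thus $S^+$ is nonempty, and
\begin{equation}\label{eq:antichain}
\text{for all }x,x'\in\Sigma\text{ there is }i\in S^+\text{ with }x'_i\le x_i .
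\end{equation}
For nonempty $T\subseteq S$, say that $\Sigma$ has \emph{dimension at most $t$ on $T$} if its projection to $\R^T$ can be covered by $O(\lambda^{-t})$ cubes of side $\lambda$ as $\lambda\to0$, with a constant that may depend on $\Sigma$. Since $\mu(\Omega)>0$, inequality \eqref{eq:mass} shows that in this case
\begin{equation}\label{eq:dimension}
t\ge\omega(T).
\end{equation}

We use the following observation twice. Let $S^+\subseteq T\subseteq S$. Suppose that the projection of $\Sigma$ to $\R^T$ lies in a translate of a subspace $\Lambda$, and that $\Lambda$ contains a vector $f$ with $f_i>0$ for all $i\in S^+$. Then $\Sigma$ has dimension at most $\dim\Lambda-1$ on $T$. Indeed, write the difference of two projected points as $sf+y$ with $y\perp f$. Applying \eqref{eq:antichain} in both orders gives $|s|\le\|y\|_2/\min_{i\in S^+}f_i$. So the projection along $f$ has a Lipschitz inverse on this set.

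Taking $T=S^+$ and $\Lambda=\R^T$, we get $|S^+|-1\ge\omega(S^+)>\alpha|S^+|$, that is, $|S^+|>\min\{j,k\}$. If $j\ge k$, this is already a contradiction. From now on $j<k$ and $|S^+|\ge j+1$.

For $T\subseteq S^+$ write $\bar T=T\cup(S\cap\{0\})$. If $|T|\ge j+1$, then
\begin{equation}\label{eq:large}
\omega(\bar T)>(j+1)\Big(1-\frac1j\Big)+\frac{\chi}{j}\ge j-1+\chi .
\end{equation}
It therefore suffices to show that $\Sigma$ has dimension at most $j-1+\chi$ on $S$.

\emph{A subspace containing the antichain.} In each counterexample, consider the image of the linear map
\[
b\longmapsto\Big(\frac1{w_i}\sum_{g\in S_i}b_g\Big)_{i\in S},
\]
defined on $\R^r$ if $\chi=1$ and on $\{b:b_0=0\}$ if $\chi=0$. We may assume that these images have a common dimension and converge to a subspace $\Lambda\subseteq\R^S$. Then $\dim\Lambda\le j+\chi$.

We claim that $x-x'\in\Lambda$ for all $x,x'\in\Sigma$. The corresponding tuples lie in the support of $\mu$, so they are limits of tuples from the counterexamples. For $i\in S$, the rescaled lengths $|I_i|/w_i$ of these tuples tend to $0$. If $b,b'$ are their vectors from (b), it follows that
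\[
x_i-x'_i=\frac1{w_i}\sum_{g\in S_i}(b_g-b'_g)+o(1)\qquad(i\in S).
\]
This proves the claim if $\chi=1$. If $\chi=0$, then $w_0$ stays bounded, since otherwise (a) would make $I_0$ a single point $\mu$-almost surely. By (a) and (b), $b_0-b'_0$ then stays bounded as well. On the other hand, $w_i\to\infty$ for $i\in S$, because $|I_i|\ge1$. So the term $g=0$ can be dropped, and the claim follows in this case too.

\emph{A positive direction.} If $S_i\subseteq\{0\}$ for all $i\in S^+$, then $\dim\Lambda\le\chi\le j-1+\chi$, and we are done. Otherwise the images of $b=(0,1,\dots,1)$ are nonzero. Normalizing them and taking a limit gives a nonzero vector $e\in\Lambda$ with nonnegative entries, and with $e_0=0$ if $0\in S$.

Let $T=\{i\in S^+:e_i=0\}$. The projection of $\Lambda$ to $\R^{\bar T}$ kills $e$, so its image has dimension at most $j-1+\chi$. By \eqref{eq:dimension} and \eqref{eq:large}, $|T|\le j$. If $T$ is nonempty, this gives $\omega(T)>|T|-1$, so by \eqref{eq:dimension} the subspace $\Lambda$ projects onto all of $\R^T$. In either case, some vector of $\Lambda$ equals $1$ on $T$. Adding a large multiple of $e$ makes it positive on all of $S^+$. By the observation above, $\Sigma$ has dimension at most $\dim\Lambda-1\le j-1+\chi$ on $S$, as required.
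\end{proof}

\subsection{Induction on the Height}

\begin{proof}[Proof of Theorem~\ref{thm:systems}]
Write $\Phi(Y)=\prod_{i=0}^kR_i(Y)^{\omega_i}$. We show by induction on $t$ that there is a constant $A_t$ such that $|Y|\le A_t\Phi(Y)$ for every nonempty $Y\subseteq X$ with $\sum_i\hgt_i(Y)\le t$. The case $t=0$ is vacuous, and we take $A_0=1$. The case $t=kH$ is the theorem.

Take $\theta$ from Lemma~\ref{lem:box}, and let $K=K_0(\theta/8)\lceil1/\theta\rceil$. Fix $Y$ with $\sum_i\hgt_i(Y)\le t$, and apply Lemma~\ref{lem:intervals} to it. Below, ``full'' means full in $Y$. By induction, every nonempty $Z\subseteq Y$ that is not full has $|Z|\le A_{t-1}\Phi(Z)$.

A \emph{frame} consists of a nonempty set $Y'\subseteq Y$ and compact intervals $W_0,\dots,W_k$ such that, for each $i$ separately, $Y'$ is covered by at most $K$ full sets $Z$ with $I_i(Z)\subseteq W_i$. The lengths $w_i=|W_i|$ are then at least $1$. The \emph{density} of the frame is $|Y'|/\Pi$, where $\Pi=\prod_iw_i^{\omega_i}\ge1$. The set $Y$ with the intervals $I_i(Y)$ is a frame of density $\Omega(|Y|/\Phi(Y))$. There are finitely many sets and covers, so a frame of maximum density exists. Fix one. It suffices to prove that
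\begin{equation}\label{eq:goal}
|Y'|\le\max\{8/\theta,\ 2Km_0\},\qquad\text{where }m_0=K^{k+1}A_{t-1}\Pi .
\end{equation}

We first show that every $Z\subseteq Y'$ with $|Z|>m_0$ is full, and that $I_i(Z)$ meets $W_i$ for every $i$. By the pigeonhole principle, there is $Z_0\subseteq Z$ with $|Z_0|>A_{t-1}\Pi$ that lies, for each $i$, inside a single set of the $i$-th cover. Lemma~\ref{lem:intervals}(3), applied to that set, gives $R_i(Z_0)\le w_i$. So $\Phi(Z_0)\le\Pi$, and $Z_0$ must be full. Hence $Z$ is full, and $I_i(Z_0)\subseteq I_i(Z)\cap W_i$ by Lemma~\ref{lem:intervals}(1).

Now suppose that \eqref{eq:goal} fails. Partition $Y'$ by Lemma~\ref{lem:partition}, with parameter $\theta/8$. Every $q\in Y'$ has $\log u_{q,0}\in W_0$. Cut $W_0$ into $\lceil1/\theta\rceil$ equal pieces, and refine the partition according to the piece containing $\log u_{q,0}$. There are now at most $K$ cells. Since $|Y'|>8/\theta$, at most $\theta|Y'|^2/4$ pairs are exceptional in the sense of Lemma~\ref{lem:partition}. Since $|Y'|>2Km_0$, the cells with more than $m_0$ elements contain at least half of $Y'$.

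Choose one of these large cells $Z$ at random, with probability proportional to its size. The tuple $(I_0(Z),\dots,I_k(Z))$ satisfies the hypotheses of Lemma~\ref{lem:box}. Condition (a) follows from the two preceding paragraphs and Lemma~\ref{lem:intervals}(3). Condition (b) is Lemma~\ref{lem:intervals}(4). Condition (c) follows from Lemma~\ref{lem:intervals}(2) and the bound on the exceptional pairs.

Take $T$, $\lambda$ and $U_i$ from Lemma~\ref{lem:box}; we may take the $U_i$ closed. Let $Y''$ be the union of the large cells with $I_i(Z)\subseteq U_i$ for all $i\in T$. Then $|Y''|>\lambda^{\omega(T)}|Y'|$. For $i\in T$, replace $W_i$ by $U_i$ and cover $Y''$ by its own cells, of which there are at most $K$. For $i\notin T$, keep $W_i$ and the old cover. This is a frame in which $\Pi$ has been multiplied by $\lambda^{\omega(T)}$. Its density exceeds the maximum, a contradiction.
\end{proof}

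\section{The Integer $(j,k)$-projective Clustering Problem}\label{sec:integer}

\subsection{The Upper Bound}

\begin{theorem}[Total sensitivity of integer $(j,k)$-projective clustering]\label{thm:upper}
Let $j\ge1$, $k\ge2$, $z>0$ and $\delta>0$. For every $d>j$ and every set $P\subset\Z^d$ of $n\ge2$ points with coordinates of magnitude at most $\Delta$,
\[
\ts_P=O\big((\log n\Delta)^{\,k-\max\{1,(k-1)/j\}+\delta}\big).
\]
The implied constant depends only on $j,k,z,\delta$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:reduction} with $\tau=\eta_H$, and then Theorem~\ref{thm:systems} with $\delta/(k+1)$ in place of $\delta$. The exponents sum to $k\alpha+\beta+\delta=\gamma^++\delta$.
\end{proof}

\subsection{Lower Bounds}

We first reverse the reduction of Section~\ref{sec:reduction}. Coordinate $0$ of a vector becomes the size of a tight group of points.

\begin{lemma}[From an isolated system to an instance]\label{lem:instance}
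There is a constant $c_0>0$ such that the following holds for all large $n$. Let $X$ be a $\tau$-isolated system of size $N$ in which $u_{p,0}\ge1$ for all $p$, and all entries of all vectors have magnitude at most $U$. Suppose that $N,U,1/\tau\le n^{c_0}$ and $N\tau^z\le c_0$. Then there is a set $P\subset\Z^{j+1}$ of $n$ points, with coordinates of magnitude at most $n^3$, such that $\ts_P=\Omega(N)$ and every $\frac12$-coreset of $P$ has at least $N$ points.
\end{lemma}

\begin{proof}
Take $c_0$ small enough that $\tau<1/4$ and $jU^2/n\le\tau$. Put $\nu=2n/(3\sum_pu_{p,0}^z)$. Since $N\le n/3$, there are integers $n_p\in[\nu u_{p,0}^z,2\nu u_{p,0}^z]$ that sum to $n$. Let $P_p$ consist of $n_p$ distinct points of $\Z^j$ within $\ell_\infty$ distance $n$ of $n^2(u_{p,1},\dots,u_{p,j})/u_{p,0}$. Define
\[
f_p(y)=\min_i|\ip{v_p^i}{(1,y/n^2)}|^z .
\]
For $y\in P_q$, the number $u_{q,0}\ip{v_p^i}{(1,y/n^2)}$ differs from $M_i(p,q)$ by at most $jU^2/n\le\tau$. Hence, for $y\in P_q$,
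\begin{equation}\label{eq:groups}
2^{-z}\le u_{q,0}^zf_q(y)\le2^z,\qquad u_{q,0}^zf_p(y)\le(2\tau)^z\quad(p\ne q).
\end{equation}
The groups are disjoint, since a common point of $P_p$ and $P_q$ would give both $u_{q,0}\le4\tau u_{p,0}$ and $u_{p,0}\le4\tau u_{q,0}$. Let $P$ be their union, placed in $\Z^j\times\{0\}$.

The graphs of the $k$ functions $y\mapsto t\ip{v_p^i}{(1,y/n^2)}$ form a shape $F_t$ in $\R^{j+1}$, and $t^{-z}\dist((y,0),F_t)\to f_p(y)$ as $t\to0^+$. So we may use $f_p$ as a cost function, both to bound sensitivities from below and to test a coreset. By \eqref{eq:groups}, the sum of $f_p$ over $P_p$ is at least $2^{-z}\nu$, and its sum over $P$ is at most $2^{z+1}\nu(1+N\tau^z)\le2^{z+2}\nu$. Each group thus contributes at least $4^{-z-1}$ to $\ts_P$.

Suppose that a $\frac12$-coreset puts total weight $w_q$ on $P_q$. Testing it on $f_q$ gives $w_qu_{q,0}^{-z}\le6\cdot4^z\nu$. If it missed a group $P_p$, its cost for $f_p$ would be at most $6\cdot8^z\nu N\tau^z$. For small $c_0$ this is less than $2^{-z-1}\nu$, a contradiction.
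\end{proof}

The next construction nests several copies of a set of exponentially spaced points. A single copy is in the spirit of the examples in~\cite{HP,VX}.

\begin{theorem}[Lower bound for total sensitivity and coresets]\label{thm:lower}
Let $j\ge1$, $k\ge2$ and $z>0$. For every large $n$ there is a set $P\subset\Z^{j+1}$ of $n$ points, with coordinates of magnitude at most $n^3$, for which both $\ts_P$ and the size of every $\frac12$-coreset are
\[
\Omega\big((\log n/\log\log n)^{\,k-\lceil(k-1)/j\rceil}\big).
\]
\end{theorem}

\begin{proof}
Let $m=\lceil(k-1)/j\rceil$, and write $k-1=j_1+\dots+j_m$ with $1\le j_s\le j$. Put $B=\lceil(\log n)^{(k+1)/z}\rceil$ and $T=\lfloor c\log n/\log B\rfloor$, for a small constant $c>0$.

An element of $X$ is a sequence $(a^1,\dots,a^m)$ of vectors of nonnegative integers, each with sum $T$. The entries of $a^1$ are indexed by $0,\dots,j_1$, and for $s\ge2$ those of $a^s$ are indexed by $1,\dots,j_s$. Thus $N=|X|=\Theta(T^{k-m})$. The vector $u$ of this element is given by
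\[
u_0=B^{a^1_0},\qquad u_g=\sum_{s:\,j_s\ge g}B^{a^s_g-2sT}\quad(1\le g\le j).
\]
Let $u_g^{\ge s}$ be the part of this sum with summation index at least $s$. For $g\le j_s$, it lies between $B^{a^s_g-2sT}$ and $2B^{a^s_g-2sT}$. To the element we attach the $k$ linear forms
\[
x_0\qquad\text{and}\qquad x_g-\frac{u_g-u_g^{\ge s}}{u_0}\,x_0\quad(1\le s\le m,\ 1\le g\le j_s),
\]
each scaled to take the value $1$ at $u$. Their coefficient vectors are $v^1,\dots,v^k$.

Let $p\ne q$, and let $s$ be the first index with $a^s(p)\ne a^s(q)$. The sums are equal, so $a^s_g(q)<a^s_g(p)$ for some $g$. If $g=0$, the scaled form $x_0$ of $p$ is at most $1/B$ at $q$. If $g\ge1$, the form $(s,g)$ of $p$ takes the value $u_g^{\ge s}(q)$ at $q$ before scaling. This is clear for $s=1$, and for $s\ge2$ it holds because $p$ and $q$ share both $u_0$ and $u_g-u_g^{\ge s}$. After scaling, the value lies in $(0,2/B]$.

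So $X$ is $\tau$-isolated for $\tau=4/B$. All entries have magnitude $B^{O(T)}$, which is at most $n^{c_0}$ for small $c$. Also $N\le(\log n)^k$, so $N\tau^z\to0$. Lemma~\ref{lem:instance} applies.
\end{proof}

In that construction, each form works at one level only. One can do better by letting a form act at a coarse scale, remain unused at the next level, and act again at a finer scale.

\begin{theorem}[The exponent need not be an integer]\label{thm:fractional}
For $(j,k)=(3,5)$, Theorem~\ref{thm:lower} holds with exponent $7/2$ in place of $3$.
\end{theorem}

\begin{proof}
Keep $B$ as above, and put $T=\lfloor c\sqrt{\log n/\log B}\rfloor$ and $E=B^{6T}$. An element of $X$ consists of three vectors of nonnegative integers,
\[
a=(a_0,a_1,a_2),\qquad b=(b_0,b_1,b_2,b_3),\qquad h=(h_1,h_2,h_3),
\]
each with sum $T$. Thus $N=\Theta(T^7)$. Set $s_0=B^{b_0}$, $s_1=B^{b_1}+B^{h_1-2T}$, and $t_g=E^{b_g-2T}B^{h_g}$ for $g=2,3$. Define
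\[
u=\big(E^{a_0}s_0,\ E^{a_1}s_1,\ E^{a_2}(s_0+t_2),\ E^{a_2}(s_1+t_3)\big).
\]
The five forms, before they are scaled to take the value $1$ at $u$, are
\[
\phi_0=x_0,\quad\phi_1=x_1,\quad\phi_2=x_2-E^{a_2-a_0}x_0,\quad\phi_3=x_3-E^{a_2-a_1}x_1,\quad\phi_4=x_3-B^{b_1-b_0}x_2 .
\]
Evaluate the forms of $p$ at the vector of $q$. We always have $|\phi_4|\le5B^{2T}E^{a_2(q)}$. If $a(q)=a(p)$, then $\phi_g=E^{a_2}t_g(q)$ for $g=2,3$. If also $b(q)=b(p)$, then
\[
\phi_4=E^{a_2}\big(B^{h_1(q)-2T}+t_3(q)-B^{b_1-b_0}t_2(q)\big).
\]
Since $t_g\le B^{T-6T^2}$, this is between $1/2$ and $3/2$ times $E^{a_2}B^{h_1(q)-2T}$. These formulas include the case $q=p$, which gives the scaling factors.

Now let $q\ne p$. In the first of the vectors $a,b,h$ in which they differ, some entry is smaller for $q$ than for $p$. For each such entry, the table gives a form of $p$ and a bound on its absolute value at $q$ after scaling.
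\[
\begin{array}{c|c|c|c|c|c|c}
\text{entry}&a_0,\ a_1&a_2&b_0,\ b_1&b_2,\ b_3&h_1&h_2,\ h_3\\\hline
\text{form}&\phi_0,\ \phi_1&\phi_4&\phi_0,\ \phi_1&\phi_2,\ \phi_3&\phi_4&\phi_2,\ \phi_3\\\hline
\text{bound}&2B^T/E&10B^{4T}/E&2/B&B^T/E&3/B&1/B
\end{array}
\]
So $X$ is $(4/B)$-isolated. All entries have magnitude $B^{O(T^2)}$, which is at most $n^{c_0}$ for small $c$, and Lemma~\ref{lem:instance} applies as before.
\end{proof}

For these parameters Theorem~\ref{thm:upper} gives the exponent $11/3$. The exact exponent remains open when $j<k-1$ and $j$ does not divide $k-1$. In the other cases with $j\ge2$, it remains open whether the factor $(\log n)^{o(1)}$ between our bounds can be removed.

\subsection{Coresets}

\begin{theorem}[$\epsilon$-coreset for integer $(j,k)$-projective clustering]\label{thm:coreset}
Under the hypotheses of Theorem~\ref{thm:upper}, for every $\epsilon\in(0,1)$ the set $P$ has an $\epsilon$-coreset of size
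\[
O\big(d\,\epsilon^{-2}(\log n\Delta)^{\,k-\max\{1,(k-1)/j\}+\delta}\big).
\]
If $j\ge k-1$ or $j$ divides $k-1$, the number $k-\max\{1,(k-1)/j\}$ cannot be replaced by a smaller one, even for $d=j+1$, $\epsilon=1/2$ and $\Delta=n^3$.
\end{theorem}

\begin{proof}
Combine Theorem~\ref{thm:sampling} with Theorem~\ref{thm:upper}, using $\delta/2$ in the latter to absorb the factor $\log(2+\ts_P)$. The second statement follows from Theorem~\ref{thm:lower}, since $\gamma^-=\gamma^+$ in these cases.
\end{proof}

\end{document}
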